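\documentclass[reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\hC}{\widehat C}
\newcommand{\hk}{\widehat\kappa}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{dfn}[thm]{Definition}
 \newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\alph{enumi})}

\begin{document}

\title{A Short Proof of Rosenlicht's Main Theorem}
\author{Claude}
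\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the canonical map, from the blowup of a complete integral
curve along its dualizing sheaf onto the canonical model, is always
flat.  Rosenlicht's Main Theorem, in the form due to Kleiman and
Martins, then follows from the inspection of one general fiber: the map
is an isomorphism if and only if the curve is nonhyperelliptic.  The
argument treats all singularities and all characteristics alike, and its
tools are duality, the Riemann--Roch Theorem, and Nakayama's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, of any characteristic, and a
complete integral curve $C$ over $k$ whose arithmetic genus $g$ is at
least $2$.  The global sections of the dualizing sheaf $\omega$ map the
smooth locus of $C$ into $\PP^{g-1}$.  The closure $C'$ of the image is
Rosenlicht's \emph{canonical model} \cite[p.\,188]{R}.  This note gives
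a short proof of the main theorem about $C'$.

Rosenlicht \cite[Thm.\,17, p.\,189]{R} showed that, for a
nonhyperelliptic $C$, the map to $C'$ is birational and its inverse is a
morphism $C'\to C$.  Kleiman and Martins \cite[Thm.\,6.4]{KM} identified
this morphism.  They formed the blowup $\hC$ of $C$ along $\omega$, and
showed that the canonical map $\hk\colon\hC\to C'$ is an isomorphism.
They named this sharper statement Rosenlicht's Main Theorem.  It is the
implication (a)$\Rightarrow$(c) of Theorem~\ref{thMain} below.

When $C$ is Gorenstein, $\hC$ is just $C$, and the theorem says that
$\omega$ is very ample.  This case has many proofs; see Catanese
\cite{Ca}, Hartshorne \cite[Thm.\,1.6]{Ha86}, and the survey in
\cite[\S1]{KM}.  The closest to ours are those of Catanese, Franciosi,
Hulek, and Reid \cite[Thm.\,3.6]{CFHR} and of Kleiman and Martins
\cite[Lems.\,4.10--4.11]{KM}.  Both start from a quotient of $\omega$ of
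length~$2$ onto which $H^0(\omega)$ fails to map.  From it, they obtain
a nonconstant function by duality, and then a double cover of $\PP^1$.

The difficulty lies at the non-Gorenstein points.  There, such a
quotient can exist although $C$ is nonhyperelliptic; see
Example~\ref{egCusp}.  Kleiman and Martins, following Rosenlicht, treat
these points by a separate argument \cite[\S6]{KM}.  Having proved that
$\hk$ is birational and that it embeds the Gorenstein locus, they
construct differentials with prescribed orders along the branches, and
use them to place the conductor inside a semilocal ring of $C'$.  The
one other route we know goes through Max Noether's theorem for integral
curves; see Martins \cite[Rmk.\,2.10]{M} and Gagliardi and Martins
\cite[\S3]{GM}.  It requires a combinatorial study of the semigroups of
values of the singularities.

We keep the duality argument from the Gorenstein case, but draw a
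different conclusion from it, one that is valid at every point.  The
fiber of $\hk$ over $p\in C'$ is a subscheme of $C\times\{p\}$, and so it
determines a quotient of $\omega$ of the same length.  If this length
exceeds $1$, then duality yields a function, and the reciprocal of the
function turns out to generate the maximal ideal of $p$.  Thus $C'$ is
smooth wherever the fiber has length greater than~$1$.  It follows that
$\hk$ is flat, so that all its fibers have the same length.  This length
can be computed in the smooth locus of $C$, exactly as for a smooth
curve.

The new step is this passage through smoothness to flatness,
Lemma~\ref{leSmooth} and Proposition~\ref{prFlat}.  It replaces all the
local analysis of the singularities: the normalization, the conductor,
and Clifford's Theorem do not enter, and the Gorenstein case comes out as
a corollary.

The plan is as follows.  Section~\ref{scBlowup} proves the duality
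lemma, deduces that $H^0(\omega)$ generates $\omega$, and constructs
$\hk$.  Section~\ref{scFibers} proves that $\hk$ is flat, and derives
the Main Theorem.

\section{The canonical blowup}\label{scBlowup}

Let $C$, $k$, and $g$ be as in the introduction.  Write $K$ for the
function field of $C$, and $U$ for its smooth locus.  All points are
closed points.  The curve is \emph{hyperelliptic} if it admits a
morphism of degree $2$, separable or not, onto $\PP^1$.

We take for granted the basic properties of $\omega$; see
\cite[Ch.\,VIII]{AK} or \cite[\S\,III.7]{H}.  It is a coherent
torsion-free sheaf of rank $1$, it is invertible on $U$, and
\begin{equation}\label{eqDual}
 \Hom(\sF,\omega)\simeq H^1(\sF)^*
 \quad\text{for every coherent sheaf $\sF$ on $C$.}
\end{equation}
In particular, the space $V:=H^0(\omega)$ has dimension $g$.  Fix an
embedding of $\omega$ in the constant sheaf $K$.  Then $V\subset K$, and
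each map from a nonzero coherent subsheaf of $\omega$ to $\omega$ is
multiplication by a unique element of $K$.

The argument for the next lemma is taken from the Gorenstein case;
compare the proofs of \cite[Thm.\,3.6]{CFHR} and \cite[Lem.\,4.11]{KM}.
It needs no hypothesis on the singularities.

\begin{lem}\label{leDual}
Let $u\colon\omega\onto\sQ$ be a surjection onto a coherent sheaf with
finite support, and $H$ the kernel of $H^0(u)\colon V\to H^0(\sQ)$.
Assume that $H\ne0$ and that $H^0(u)$ is not surjective.  Then there is
an $f\in K$ such that
\[ fH\subset V\quad\text{and}\quad fH\not\subset H. \]
\end{lem}

\begin{proof}
Let $\sG$ be the kernel of $u$, so that $H=H^0(\sG)$.  As $H^1(\sQ)=0$,
the sequence
\[ V\to H^0(\sQ)\to H^1(\sG)\to H^1(\omega)\to0 \]
is exact.  Its first map is not surjective, so $h^1(\sG)>h^1(\omega)$.
By \eqref{eqDual},
\[ \dim\Hom(\sG,\omega)>\dim\Hom(\omega,\omega)\ge1. \]
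Hence some $f\in K\setminus k$ satisfies $f\sG\subset\omega$, and so
$fH\subset V$.  If $fH\subset H$, then multiplication by $f$ has an
eigenvector in $H$, say $fy=cy$ with $y\ne0$ and $c\in k$.  But then
$f=c$, contrary to the choice of $f$.
\end{proof}

The following fact is due to Eisenbud, Harris, Koh, and Stillman
\cite[p.\,536]{EKS}; another proof was found by St\"ohr
\cite[Thm.\,3.2]{S}.  Here it is a special case of the lemma.

\begin{prp}\label{prGen}
The space $V$ generates $\omega$.
\end{prp}

\begin{proof}
Otherwise, the cokernel of $V\otimes_k\sO_C\to\omega$ is a nonzero
coherent sheaf, so it has a quotient $\sQ$ of length $1$.  The map
$V\to H^0(\sQ)$ vanishes.  So Lemma~\ref{leDual} applies with $H=V$, and
then its two conclusions contradict each other.
\end{proof}

\begin{dfn}\label{dfBlowup}
Let $\omega^n$ be the quotient of $\Sym^n\omega$ by its torsion, or
equivalently, its image in $K$.  The \emph{blowup} of $C$ along $\omega$
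is
\[ \hC:=\Proj\bigl(\textstyle\bigoplus_{n\ge0}\omega^n\bigr). \]
Write $\beta\colon\hC\to C$ for the structure map, and
$\beta^*\omega\onto\sL$ for the tautological surjection onto
$\sL:=\sO_{\hC}(1)$.

Set $\PP^{g-1}:=\Proj(\Sym V)$.  By Proposition~\ref{prGen}, the algebra
$\bigoplus\omega^n$ is a quotient of $\sO_C\otimes_k\Sym V$.  So there
is a closed embedding
\begin{equation}\label{eqGraph}
 (\beta,\hk)\colon\hC\into C\times\PP^{g-1}.
\end{equation}
Its second component $\hk$ is the \emph{canonical map}.  By
construction, $\hk^*\sO(1)=\sL$, and the pullback of a linear form
$v\in V$ is the image of $\beta^*v$ in $H^0(\sL)$.
\end{dfn}

Since $\bigoplus\omega^n$ is a sheaf of domains, $\hC$ is integral.
Over any open set on which $\omega$ is invertible, $\beta$ is an
isomorphism and identifies $\sL$ with $\omega$.  Thus $\hC$ is a
complete integral curve with function field $K$, and we may regard $U$
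as an open subset of $\hC$ with finite complement.

On $U$, the map $\hk$ is the one defined by the linear series $V$.  Hence
its image is the canonical model $C'$, and it agrees with the map $\hk$
of \cite[Dfn.\,4.8]{KM}.  It is nonconstant because $g\ge2$.  Therefore
$\hk\colon\hC\to C'$ is a finite surjection of integral curves.  We use
it to view $k(C')$ as a subfield of $K$, and we set $d:=[K:k(C')]$.

\section{The fibers of the canonical map}\label{scFibers}

Keep the notation of Section~\ref{scBlowup}.  The goal of this section
is Theorem~\ref{thMain}, and the key to it is Lemma~\ref{leSmooth}.

For $p\in C'$, let $H_p\subset V$ be the hyperplane of linear forms
vanishing at $p$.  Let $Z_p\subset\hC$ be the scheme-theoretic fiber of
$\hk$ over $p$; it is the subscheme cut out by $H_p$.  Its \emph{length}
is $h^0(\sO_{Z_p})$.

The second half of the next proof adapts the familiar argument that an
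invertible maximal ideal of a local domain is principal; see the proof
of \cite[Ch.\,I, Prp.\,3]{Se}.

\begin{lem}\label{leSmooth}
If $Z_p$ has length at least $2$, then $\sO_{C',p}$ is a discrete
valuation ring.
\end{lem}

\begin{proof}
By \eqref{eqGraph}, the fiber $Z_p$ is a closed subscheme of
$C\times\{p\}$.  So $\beta$ restricts to a closed embedding
$i\colon Z_p\into C$.  Consequently, both of the natural maps
\[ \omega\to i_*i^*\omega\to i_*(\sL|_{Z_p})=:\sQ \]
are surjective.  Let $u$ be their composition.  Then $H^0(u)$ sends a
linear form to its pullback to $Z_p$.  Hence its kernel is $H_p$, which
is nonzero as $g\ge2$, and its image has dimension $1$.  But $h^0(\sQ)$
is the length of $Z_p$, so is at least $2$.  Therefore
Lemma~\ref{leDual} provides an $f\in K$ and a $y\in H_p$ such that
\[ fH_p\subset V\quad\text{and}\quad x:=fy\in V\setminus H_p. \]

The linear form $x$ does not vanish at $p$.  So $v/x\in\sO_{C',p}$ for
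every $v\in V$, and the maximal ideal $\fm$ of $\sO_{C',p}$ is generated
by the functions $z/x$ with $z\in H_p$.  For each such $z$, we have
$fz\in V$ and
\[ \frac zx=\frac{fz}{x}\cdot\frac yx. \]
Hence $y/x$ alone generates $\fm$.  A one-dimensional Noetherian local
domain with principal maximal ideal is a discrete valuation ring
\cite[Ch.\,I, Prp.\,2]{Se}.
\end{proof}

\begin{prp}\label{prFlat}
The map $\hk\colon\hC\to C'$ is flat, and each of its fibers has
length~$d$.  If $d=1$, then $\hk$ is an isomorphism.
\end{prp}

\begin{proof}
Given $p\in C'$, set $R:=\sO_{C',p}$ and $S:=(\hk_*\sO_{\hC})_p$, and
let $\fm\subset R$ be the maximal ideal.  Then $R\subset S\subset K$,
and $S$ is a finite torsion-free $R$-module of rank $d$.  The length of
$Z_p$ is $\dim_kS/\fm S$.

If this length is $1$, then $S=R$ by Nakayama's lemma.  If it is at
least $2$, then $R$ is a discrete valuation ring by
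Lemma~\ref{leSmooth}.  In both cases $S$ is free over $R$, and so
$\dim_kS/\fm S=d$.  Finally, if $d=1$, then $S=R$ for every $p$, and so
the finite map $\hk$ is an isomorphism.
\end{proof}

It remains to decide when $d=1$.  For that we may choose a fiber that
lies in $U$, where the classical argument for smooth curves applies;
compare \cite[Prp.\,IV.5.2]{H}.

\begin{lem}\label{leDiv}
Let $D$ be an effective divisor of degree $2$ supported in $U$.  Then
$D$ is a subscheme of some fiber $Z_p$ if and only if
$h^0(\sO_C(D))\ge2$.
\end{lem}

\begin{proof}
The linear forms vanishing on $D$ make up the subspace
$H^0(\omega(-D))$ of $V$.  So $D$ lies in a fiber if and only if this
subspace contains a hyperplane, that is, $h^0(\omega(-D))\ge g-1$.  Now,
$h^0(\omega(-D))=h^1(\sO_C(D))$ by \eqref{eqDual}.  Hence the
Riemann--Roch Theorem gives
\[ h^0(\sO_C(D))=3-g+h^0(\omega(-D)), \]
and the assertion follows.
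\end{proof}

\begin{thm}[Rosenlicht's Main Theorem]\label{thMain}
These three conditions are equivalent:
\begin{enumerate}
\item $C$ is nonhyperelliptic;
\item $\hk\colon\hC\to C'$ is birational;
\item $\hk\colon\hC\to C'$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (b) means that $d=1$, so it is equivalent to (c) by
Proposition~\ref{prFlat}.  We must show that $d\ge2$ if and only if $C$
is hyperelliptic.

Suppose $d\ge2$.  As $\hC\setminus U$ is finite, some fiber $Z_p$ lies
in $U$.  It is an effective divisor of degree $d$, so it contains an
effective divisor $D$ of degree $2$.  By Lemma~\ref{leDiv}, there is a
nonconstant $\lambda\in H^0(\sO_C(D))$.  The function $\lambda$ is
regular off $D$, and $C$ is smooth along $D$.  Hence $\lambda$ is a
morphism $C\to\PP^1$, and its degree is at most $2$ because its divisor
of poles is contained in $D$.  Were the degree $1$, then $\lambda$ would
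be a finite birational map onto a normal curve, so an isomorphism; but
$g\ne0$.  Thus $C$ is hyperelliptic.

Conversely, suppose $\lambda\colon C\to\PP^1$ has degree $2$.  Choose
the coordinate on $\PP^1$ so that the fiber $D$ over $\infty$ lies in
$U$.  Then $D$ has degree $2$, and $1$ and $\lambda$ are independent
sections of $\sO_C(D)$.  By Lemma~\ref{leDiv}, some $Z_p$ contains $D$.
So $d\ge2$ by Proposition~\ref{prFlat}.
\end{proof}

Rosenlicht's own formulation follows at once, and so does the embedding
of the Gorenstein locus \cite[Thm.\,4.13]{KM}.

\begin{cor}\label{coRos}
If $C$ is nonhyperelliptic, then there is a birational morphism
$C'\to C$ inverse to the rational map defined by $V$.  It is an
isomorphism over the open set on which $\omega$ is invertible.  In
particular, if $C$ is also Gorenstein, then $\omega$ is very ample.
\end{cor}

\begin{proof}
The morphism is $\beta\circ\hk^{-1}$, and $\beta$ is an isomorphism over
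that open set.  If the set is all of $C$, then $\hk\circ\beta^{-1}$ is a
closed embedding of $C$ in $\PP^{g-1}$ that pulls $\sO(1)$ back to
$\omega$.
\end{proof}

\begin{eg}\label{egCusp}
The hypotheses of Lemma~\ref{leDual}, with $\sQ$ of length $2$, do not
force $C$ to be hyperelliptic.  Form $C$ from $\PP^1$ by replacing the
local ring at $t=0$ with its subring $k+t^3k[t]_{(t)}$, and let $P$ be
the singular point.  Then $g=2$.  Every function in the maximal ideal of
$P$ vanishes to order at least $3$ at $t=0$, so $C$ is nonhyperelliptic.
Yet, for any nonzero $y\in V$, the quotient $\sQ:=\omega/\sO_C\,y$ has
length $\chi(\omega)-\chi(\sO_C)=2$, and the image of $V$ in $H^0(\sQ)$
has dimension $1$.

This curve is among the exceptional ones in Clifford's Theorem, which
were classified in \cite[Thm.\,A]{EKS}; their canonical models are
rational normal curves \cite[Thm.\,3.4]{KM}.  The proof above has no
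need to single them out, because Lemma~\ref{leSmooth} claims only that
$C'$ is smooth at $p$.
\end{eg}

\end{document}
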